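\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\begin{center}
{\large\bf Optimal Gaussian approximation of vector-valued\\ multiple integrals of arbitrary orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
Let $F$ be an $\R^d$-valued random vector with identity covariance whose components are multiple integrals of possibly different orders, and let $N$ be a standard Gaussian vector. We first show that $\dtv(F,N)\leq\frac43(E|F|^4-E|N|^4)^{1/2}$, whatever the dimension and the orders. This follows from a general inequality between the total variation distance and the Stein discrepancy. We then find the exact rate of approximation in total variation, in every Wasserstein distance and in relative entropy, with the optimal dependence on $d$. The third and fourth cumulants do not always give this rate: the cumulant of order $k\geq5$ is needed precisely when one of the orders is a sum of $k-1$ of them. Finally, we determine for each list of orders the best exponent in the bound of Noreddine and Nourdin.

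\medskip\noindent{\bf Keywords:} Cumulants; Fourth moment theorem; Malliavin calculus; Multiple integrals; Stein kernel; Total variation.

\medskip\noindent{\bf Mathematics Subject Classification:} 60F05; 60G15; 60H05; 60H07.}

\section{Introduction}

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$. We study vectors of multiple integrals
\begin{equation}\label{F}
F=(F_1,\ldots,F_d)=\big(I_{q_1}(f_1),\ldots,I_{q_d}(f_d)\big),\qquad f_i\in\HH^{\odot q_i},\quad 1\leq q_i\leq q,
\end{equation}
whose covariance matrix is the identity $I$, and we compare them with $N\sim\mathcal N_d(0,I)$. The normalization is harmless. Integrals of different orders are orthogonal, so it can always be achieved by discarding redundant coordinates and making a linear change of variables within each order. This affects neither the total variation distance $\dtv$ nor the relative entropy $\Ent$ with respect to the Gaussian law of the same covariance.

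We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, $W_p$ for the Wasserstein distance of order $p$, and $\kappa_k\in(\R^d)^{\otimes k}$ for the tensor of joint cumulants of order $k$ of $F$. We also set
\[
\chi=\max_i\big(E[F_i^4]-3\big),\qquad \rho=E|F|^4-E|N|^4,\qquad
\Delta^2=\sum_{i,j}E\Big[\Big(\delta_{ij}-\frac1{q_i}\langle DF_i,DF_j\rangle_\HH\Big)^2\Big].
\]
By the theorems of Nualart, Peccati and Tudor \cite{NuP,PT}, a sequence of such vectors, with fixed orders, converges in law to $N$ if and only if $\chi\to0$. The following quantitative version combines the inequality $W_1(F,N)\leq\Delta$ of \cite{NPR} with the first main result of \cite{NN}.

\begin{thm}[Noreddine--Nourdin]\label{thm-nn}
One has $W_1(F,N)\leq\Delta\leq C\chi^{1/4}$, where $C$ depends on $d$ and $q$.
\end{thm}

Nourdin and Rosi\'nski \cite{NR} then proved that $\Delta\leq\sqrt\rho$, and Ledoux, Nourdin and Peccati \cite{LNP} that $W_2(F,N)\leq\Delta$. Total variation is harder when $d\geq2$, because solutions of the Stein equation with a bounded right-hand side need not have bounded second derivatives. The entropy estimate of Nourdin, Peccati and Swan \cite{NPS} gives a bound of order $\sqrt{\rho|\log\rho|}$ as $\rho\to0$. The negative moment estimates of Herry, Malicet and Poly \cite{HMP} allow one to remove the logarithm. In both cases the constants depend on $d$ and $q$.

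These bounds do not give the true rate in general. For $d=1$ the true rate is $\max(|\kappa_3|,\kappa_4)$, see \cite{BBNP,NPopt}. For vectors, after the work of Campese \cite{Cam} and of Chen \cite{Chen} on smooth test functions, the following was recently obtained.

\begin{thm}[Chen--Chen--Liu \cite{CCL}]\label{thm-ccl}
Assume that $q_1=\ldots=q_d\geq2$. Along any sequence of vectors \eqref{F} converging in law to $N$, both $\dtv(F,N)$ and $W_1(F,N)$ are eventually of the exact order $\max(|\kappa_3|,\chi)$, with constants that may depend on $d$, on $q$ and on the sequence.
\end{thm}

The paper \cite{CCL} also treats the Kolmogorov distance and Sobolev norms of the densities, which we do not consider. The case of different orders, which is the setting of Theorem \ref{thm-nn}, is left open in \cite{Chen,CCL}. The authors of \cite{CCL} suggest that higher cumulants may then be needed.

Our first result replaces $W_1$ by $\dtv$ in Theorem \ref{thm-nn}, with a universal constant. It holds for any random vector that has a Stein kernel.

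\begin{thm}\label{main1}
Let $\xi$ be an integrable random vector in $\R^d$, and let $A$ be a square integrable random $d\times d$ matrix such that
\begin{equation}\label{stein}
E[\xi\cdot\nabla u(\xi)]=E\langle I+A,\nabla^2u(\xi)\rangle
\end{equation}
for all smooth $u:\R^d\to\R$ with bounded first and second derivatives. Then
\[
\dtv(\xi,N)\leq\tfrac43\big(E|A|^2\big)^{1/2}.
\]
In particular, every vector \eqref{F} satisfies $\dtv(F,N)\leq\frac43\Delta\leq\frac43\sqrt\rho$.
\end{thm}

The constant $\frac43$ cannot be replaced by a number smaller than $1$. Indeed, if $\xi$ is uniform on the sphere of radius $\sqrt d$, then \eqref{stein} holds with $I+A=\frac{d}{d-1}(I-\xi\xi^T/d)$, and $|A|^2=\frac d{d-1}$.

Our second and main result gives the exact rate for arbitrary orders. Let
\[
\RR=\{3,4\}\cup\big\{k\geq5:\ q_j=q_{i_1}+\ldots+q_{i_{k-1}}\text{ for some }j,i_1,\ldots,i_{k-1}\big\},
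\]
where indices may be repeated, and put
\[
M=\rho+\sum_{k\in\RR}|\kappa_k|.
\]

\begin{thm}\label{main2}
There are constants $c,C>0$ depending only on $q$, and constants $C_p$ depending only on $q$ and $p\in[1,\infty)$, such that every vector \eqref{F} satisfies
\begin{align}
\frac cd\min(M,1)&\leq\dtv(F,N)\leq CM,\label{tv}\\
\frac cd\min(M,1)&\leq W_p(F,N)\leq C_pM.\label{wp}
\end{align}
Moreover, there is an absolute constant $\rho_0>0$ such that, if $\rho\leq\rho_0$,
\begin{equation}\label{ent}
\frac c{d^2}M^2\leq\Ent(F|N)\leq CM^2.
\end{equation}
The dependence on $d$ is optimal on both sides of \eqref{tv}, and of \eqref{wp} for $p=1$.
\end{thm}

For fixed $d$ and $q$, the quantity $M$ is bounded, and $\rho\leq d|\kappa_4|$. Hence
\[
\dtv(F,N)\asymp W_p(F,N)\asymp\max_{k\in\RR}|\kappa_k|
\]
uniformly in $F$. If all the orders are equal, then $\RR=\{3,4\}$ and we recover Theorem \ref{thm-ccl}. Some restriction on $\rho$ is necessary in \eqref{ent}, since the law of $F$ may be singular. Unlike in Theorem \ref{main1}, the constants depend on $q$, and we have not tracked this dependence.

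Our last result is the sharp form of Theorem \ref{thm-nn}. It also shows that no element $k\geq5$ of $\RR$ can be dispensed with.

\begin{thm}\label{main3}
Fix $d$ and $q_1,\ldots,q_d$, not all equal to $1$, and let $\HH$ be infinite-dimensional. Set
\[
\alpha=\begin{cases}
1/4&\text{if some $q_j$ is a sum of two or more of the $q_i$, with repetitions allowed,}\\
1&\text{if all the $q_i$ are equal to the same odd number,}\\
1/2&\text{otherwise.}
\end{cases}
\]
\begin{enumerate}
\item[(i)] One has $\dtv(F,N)+W_1(F,N)\leq C\chi^\alpha$, where $C$ depends on $d$ and $q$. Both distances are bounded below by $c\chi^\alpha$ along some sequence with $0<\chi\to0$.
\item[(ii)] For each $k\in\RR$ with $k\geq5$, there are vectors \eqref{F} indexed by $\varepsilon\to0$ for which both distances are of order $\varepsilon$, whereas $\rho+\sum_{l\in\RR\setminus\{k\}}|\kappa_l|=O(\varepsilon^2)$.
\end{enumerate}
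\end{thm}

For instance, Theorem \ref{thm-ccl} already fails for $(q_1,q_2)=(1,4)$, where the fifth cumulant is needed.

Section 2 collects the tools from Gaussian analysis. Section 3 proves Theorem \ref{main1}. Section 4 contains dimension-free estimates on cumulants and related tensors. Theorem \ref{main2} is proved in Section 5, by way of an Edgeworth expansion, and Theorem \ref{main3} in Section 6.

\section{Preliminaries on Malliavin calculus}

We refer to \cite{Nbook} for the operators $D$ and $L$ and for the standard facts below. Until the end of Section 5, the letters $c,C$ denote positive constants that depend only on $q$ and on the auxiliary parameters in use ($p,k,K,n$). They never depend on $d$ or $F$. The notation $\|\cdot\|_p$ refers to $P$ for random variables, and to the standard Gaussian measure $\gamma$ for functions on $\R^d$. Integrals without a specified measure are taken with respect to $\gamma$. The letter $V$ denotes a finite-dimensional Euclidean space.

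\subsection{Multiple integrals}

The integral of a non-symmetric kernel is that of its symmetrization. For $f\in\HH^{\odot s}$ and $g\in\HH^{\odot s'}$, put $U_r=r!\binom sr\binom{s'}rI_{s+s'-2r}(f\otimes_rg)$, where $0\leq r\leq s\wedge s'$. Then
\begin{equation}\label{prod}
I_s(f)I_{s'}(g)=\sum_rU_r,\qquad \langle DI_s(f),DI_{s'}(g)\rangle_\HH=\sum_r r\,U_r.
\end{equation}
By a \emph{polynomial} of degree at most $n$ we mean an element of the sum of the chaoses of orders $0,\ldots,n$. By hypercontractivity, all $L^p$ norms, $1\leq p<\infty$, are equivalent on $V$-valued polynomials of degree at most $n$, with constants depending only on $n$ and $p$. For $Y\in\mathbb D^{1,2}$ and $Z\in L^2$,
\begin{equation}\label{ibp}
E[YZ]=E[Y]E[Z]+E\langle DY,-DL^{-1}Z\rangle_\HH.
\end{equation}

For a $V$-valued polynomial $Y$, define
\[
\Lambda Y=\big(q_i^{-1}\langle DF_i,DY\rangle_\HH\big)_{i\leq d}\in\R^d\otimes V.
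\]
Outside Section 3, we let $A=\Lambda F-I$, so that $\Delta=\|A\|_2$. Let $\LL=x\cdot\nabla-\tr\nabla^2$ on $\R^d$. Apply \eqref{ibp} to $\langle Y,\partial_iu(F)\rangle$ and $F_i$, and sum over $i$. This gives
\begin{equation}\label{wstein}
E\langle Y,\LL u(F)\rangle=E\langle A\otimes Y,\nabla^2u(F)\rangle+E\langle\Lambda Y,\nabla u(F)\rangle
\end{equation}
for smooth $u:\R^d\to V$ whose first two derivatives have polynomial growth. For $Y=1$, this says that $(F,A)$ satisfies \eqref{stein}.

Call the contraction $f_i\otimes_rf_j$ \emph{proper} if $1\leq r\leq q_i\wedge q_j$ and $2r<q_i+q_j$.

\begin{lemma}[see \cite{NR}]\label{lem-rho}
One has $\Delta^2\leq\rho\leq d|\kappa_4|$ and $\chi\leq\rho$. With sums running over all proper contractions,
\[
\sum\|f_i\otimes_rf_j\|^2\leq\rho\leq C\sum\|f_i\otimes_rf_j\|^2.
\]
Moreover, $\|f_i\otimes_rf_i\|^2\leq\chi$ for $0<r<q_i$.
\end{lemma}

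\begin{proof}
We have $\rho=\langle\kappa_4,I\otimes I\rangle=\sum_{i,j}\kappa(F_i,F_i,F_j,F_j)$. Use \eqref{prod} for $F_iF_j$, together with the identity $E[U_0^2]=q_i!q_j!\sum_{r\geq0}\binom{q_i}r\binom{q_j}r\|f_i\otimes_rf_j\|^2$. This gives
\[
\kappa(F_i,F_i,F_j,F_j)=\sum_{r\text{ proper}}\Big(E[U_r^2]+q_i!q_j!\tbinom{q_i}r\tbinom{q_j}r\|f_i\otimes_rf_j\|^2\Big),
\]
whereas $E[A_{ij}^2]=\sum_{r\text{ proper}}(r/q_i)^2E[U_r^2]$. All the claims follow.
\end{proof}

If $\rho<1$, then $|A|<1$ with positive probability, so the polynomial $\det(\Lambda F)$ is not zero. By the Carbery--Wright inequality \cite{CW}, a nonzero polynomial $Z$ satisfies $P(|Z|\leq\varepsilon)=O(\varepsilon^a)$ for some $a>0$. Thus the Malliavin matrix of $F$ is a.s.\ invertible, the logarithm of its determinant is in $L^2$, and $F$ has a density by the Bouleau--Hirsch criterion.

\subsection{Two operators on $(\R^d,\gamma)$}

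Let $P_t=e^{-t\LL}$ be the Ornstein--Uhlenbeck semigroup, and let $\LL^{-1}h=\int_0^\infty P_s(h-\int h)\,ds$. For bounded $V$-valued $h$, Mehler's formula and Bessel's inequality give
\begin{equation}\label{mehler}
|\nabla P_sh|\leq(e^{2s}-1)^{-1/2}\|h\|_\infty,\qquad|\nabla^2P_sh|\leq\sqrt2\,(e^{2s}-1)^{-1}\|h\|_\infty.
\end{equation}
For $j=1,2$, let $T_j$ be the adjoint of $\nabla^j\LL^{-1}$. It maps $(\R^d)^{\otimes j}\otimes V$-valued functions to $V$-valued functions of mean zero, and it raises the Hermite degree by $j$. One has
\[
T_j=\LL^{-1}(\nabla^j)^*=(\nabla^j)^*(\LL+j)^{-1},\qquad P_tT_2=e^{-2t}T_2P_t.
\]
By Meyer's inequalities \cite[Section 1.5]{Nbook}, $T_1$ and $T_2$ are bounded on $L^p(\gamma)$ for $1<p<\infty$, uniformly in $d$ and $V$. We denote by $c_p$ such a bound for $T_2$. The Hermite expansion shows that one can take $c_2=1$. By \eqref{mehler} and duality, $T_1$ is also bounded on $L^1(\gamma)$, with norm at most $\pi/2$.

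\section{Proof of Theorem \ref{main1}}

Formally, \eqref{stein} says that the density $\omega$ of $\xi$ with respect to $\gamma$ solves $\omega-1=T_2(E[A|\xi=\cdot]\,\omega)$. The operator $T_2$ is not bounded on $L^1$, and we compensate for this with the positivity of $\omega$. Combining positivity with a weak type estimate is a familiar device in geometric measure theory, see \cite{DR}.

To obtain dimension-free constants we use an obstacle problem. This idea is due to Ouyang, Spector and Stockdale \cite{OSS}, who applied it to the Euclidean Riesz transform. Gaussian and second-order variants appear in \cite{GM,CCLZ,BS}. We prove the version that we need, and claim no novelty for it.

\begin{lemma}\label{lem-obs}
Let $m\in L^2(\gamma;\R^{d\times d}\otimes V)$ and $\lambda>0$. There are a Borel set $B$ and a function $G$ such that $|G|\leq\lambda$ everywhere, $|G|=\lambda$ on $B$, $T_2m=T_2G$ a.e.\ outside $B$, and
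\begin{equation}\label{Gp}
\int|G|^p\leq\int|G|^{p-1}|m|\qquad(p\geq2).
\end{equation}
Consequently, $\gamma(|T_2m|>\lambda)\leq2\|m\|_1/\lambda$.
\end{lemma}

\begin{proof}
Let $W$ minimize the strictly convex and coercive functional
\[
\frac12\int\big(|\nabla W|^2+2|W|^2\big)-\int\langle m,W\rangle+\lambda\int|W|
\]
over the Sobolev space $H^1(\gamma;\R^{d\times d}\otimes V)$, and let $B=\{W\neq0\}$. The last term is convex and continuous on $L^2(\gamma)$. The optimality condition therefore reads
\[
(\LL+2)W=m-G,\qquad|G|\leq\lambda,\qquad G=\lambda W/|W|\ \text{ on }B.
\]
In particular $W\in\operatorname{Dom}\LL\subset H^2_{\rm loc}$, so $W$, $\nabla W$ and $\nabla^2W$ vanish a.e.\ outside $B$. Hence $G=m$ there, and
\[
T_2(m-G)=(\nabla^2)^*W=\sum_{i,j}(x_i-\partial_i)(x_j-\partial_j)W_{ij}
\]
vanishes there too.

Test the equation against $W_\varepsilon=W/(|W|^2+\varepsilon^2)^{1/2}$. This is the gradient of a convex function evaluated at $W$, so $\langle\nabla W,\nabla W_\varepsilon\rangle\geq0$. Thus $\int\langle m-G,W_\varepsilon\rangle\geq0$. Letting $\varepsilon\to0$ gives $\lambda\gamma(B)\leq\int_B|m|$, and \eqref{Gp} follows. Finally,
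\[
\gamma(|T_2m|>\lambda)\leq\gamma(B)+\lambda^{-2}\|T_2G\|_2^2\leq2\lambda^{-2}\|G\|_2^2\leq2\|m\|_1/\lambda.\qedhere
\]
\end{proof}

The next lemma allows us to work with data that are only integrable.

\begin{lemma}\label{lem-approx}
Let $v,m_1,m_2\in L^1(\gamma)$ satisfy
\[
\int\langle v,\LL u\rangle=\int\langle m_2,\nabla^2u\rangle+\int\langle m_1,\nabla u\rangle
\]
for all smooth $u:\R^d\to V$ such that $\nabla u$, $\nabla^2u$ and $\LL u$ are bounded. Then there are bounded functions $m^{(n)}$ such that, in $L^1(\gamma)$,
\[
m^{(n)}\to m_2\qquad\text{and}\qquad T_2m^{(n)}\to w:=v-\textstyle\int v-T_1m_1.
\]
\end{lemma}

\begin{proof}
Let $h$ be bounded and $t>0$. By \eqref{mehler}, $u=\LL^{-1}P_th$ is an allowed test function, and $|\nabla^2u|\leq a_t\|h\|_\infty$ for some finite $a_t$. The assumption gives $\int\langle P_tw,h\rangle=\int\langle m_2,\nabla^2u\rangle$. For bounded $m'$, we also have $\int\langle P_tT_2m',h\rangle=\int\langle m',\nabla^2u\rangle$. Therefore
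\[
\big\|P_tw-T_2(e^{-2t}P_tm')\big\|_1\leq a_t\|m_2-m'\|_1.
\]
Let $m'\to m_2$ in $L^1(\gamma)$, and then let $t\to0$.
\end{proof}

\begin{prop}\label{prop-dens}
Let $(\xi,A)$ satisfy \eqref{stein}, and assume that $\xi$ has a density $\omega$ with respect to $\gamma$. Then
\begin{equation}\label{tvl}
\dtv(\xi,N)\leq\|A\|_2+\tfrac49\|A\|_2^2.
\end{equation}
Moreover, for each $p\geq2$ there is a constant $b_p$, depending only on $p$, such that
\begin{equation}\label{bad}
P\big(\omega(\xi)\notin[\tfrac12,2]\big)\leq b_pE|A|^p.
\end{equation}
\end{prop}

\begin{proof}
Let $m(x)=E[A|\xi=x]\,\omega(x)$. Lemma \ref{lem-approx}, with $v=\omega$ and $m_1=0$, provides $m^{(n)}\to m$ with $T_2m^{(n)}\to\omega-1$ in $L^1(\gamma)$. Fix $\lambda>0$ and $p\geq2$. Apply Lemma \ref{lem-obs} to $m^{(n)}$, and put $g=T_2G$. We omit the index $n$ on $B$, $G$ and $g$, and $o(1)$ refers to $n\to\infty$.

The function $T_2m^{(n)}-g$ has mean zero and is supported in $B$, where $|G|$ is constant. It is therefore orthogonal to $|G|^p$. Since $|G|\leq\lambda$, we obtain
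\begin{equation}\label{key}
\int|G|^p\omega=\int|G|^p(1+g)+o(1)\leq(1+\lambda c_p)\|G\|_p^p+o(1),
\end{equation}
where we used $\int|G|^pg\leq\lambda\|G\|_p^{p-1}\|g\|_p$. On the other hand, \eqref{Gp} and H\"older's inequality give
\[
\|G\|_p^p\leq E\big[|G(\xi)|^{p-1}|A|\big]+o(1)\leq\|A\|_p\Big(\int|G|^p\omega\Big)^{1-1/p}+o(1).
\]
Combining the two estimates,
\begin{equation}\label{key2}
\limsup_n\|G\|_p\leq(1+\lambda c_p)^{1-1/p}\|A\|_p.
\end{equation}

Outside $B$, we have $\omega=1+g$ up to an error that is $o(1)$ in $L^1(\gamma)$. On $B$, we have $(1-\omega)_+\leq1$ because $\omega\geq0$. Since $g$ has mean zero,
\[
\dtv(\xi,N)=\int(1-\omega)_+\leq\tfrac12\|g\|_1+\gamma(B)+o(1)\leq\tfrac12\|G\|_2+\lambda^{-2}\|G\|_2^2+o(1).
\]
For $p=2$ and $\lambda=3$, the right-hand side of \eqref{key2} equals $2\|A\|_2$. This proves \eqref{tvl}.

Now take $\lambda=1$, and let $\phi(s)=(|s-1|-\frac14)_+$. This function is $1$-Lipschitz. It satisfies $\phi(1+s)\leq4^{p-1}|s|^p$ for all real $s$. For $s\geq0$ it satisfies $\phi(s)\leq1+s$, and also $s\leq4\phi(s)$ if $s\notin[\frac12,2]$. Hence
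\[
\tfrac14P\big(\omega(\xi)\notin[\tfrac12,2]\big)\leq\int\phi(\omega)\leq\int|G|^p(1+\omega)+4^{p-1}\|g\|_p^p+o(1),
\]
and \eqref{bad} follows from \eqref{key} and \eqref{key2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume $\|A\|_2\leq\frac34$, in which case $\|A\|_2+\frac49\|A\|_2^2\leq\frac43\|A\|_2$. Take $N$ independent of $(\xi,A)$, and set $\xi_t=e^{-t}\xi+\sqrt{1-e^{-2t}}\,N$. For $t>0$, this vector has a density, and $(\xi_t,e^{-2t}A)$ satisfies \eqref{stein}. Apply \eqref{tvl} and let $t\to0$, using the lower semicontinuity of $\dtv$ under convergence in law. The last assertion of the theorem follows from \eqref{wstein} and Lemma \ref{lem-rho}.
\end{proof}

\section{Cumulants and diagrams}

For each order $s\in\{q_1,\ldots,q_d\}$, put $\ff_s=\sum_{i:q_i=s}e_i\otimes f_i\in\R^d\otimes\HH^{\otimes s}$, where $(e_i)$ is the canonical basis of $\R^d$. For $1\leq r\leq s$, define
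\[
\Phi_{s,r}:\HH^{\otimes r}\to\R^d\otimes\HH^{\otimes(s-r)},\qquad\Phi_{s,r}h=\sum_{i:q_i=s}e_i\otimes(f_i\otimes_rh).
\]
The kernel of $\Phi_{s,r}\Phi_{s,r}^*$ is $\sum_{q_i=q_j=s}e_i\otimes e_j\otimes(f_i\otimes_rf_j)$. If $r<s$, its Hilbert--Schmidt norm is at most $\sqrt\rho$, by Lemma \ref{lem-rho}. If $r=s$, it is $1/s!$ times an orthogonal projection, because the covariance of $F$ is $I$. Thus
\begin{equation}\label{op}
\|\Phi_{s,r}\|_{op}\leq\max(1,\rho)^{1/4}.
\end{equation}

A \emph{diagram} $\GG$ on the vertices $1,\ldots,k$ assigns to each vertex $v$ an order $s_v\in\{q_1,\ldots,q_d\}$ and $s_v$ legs, and joins some disjoint pairs of legs by edges. The two legs of an edge must belong to different vertices. The \emph{value} $\ff_\GG\in(\R^d)^{\otimes k}\otimes\HH^{\otimes\ell}$ is obtained from $\ff_{s_1}\otimes\ldots\otimes\ff_{s_k}$ by contracting along the edges; here $\ell$ is the number of free legs. The number of diagrams on $k$ vertices is bounded in terms of $k$ and $q$.

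A diagram is \emph{closed} if $\ell=0$. The diagram formula \cite[Chapter 7]{PTq} states that
\begin{equation}\label{diag}
\kappa_k=\sum\ff_\GG,\qquad\text{the sum running over connected closed diagrams on $k$ vertices.}
\end{equation}
We call a diagram \emph{admissible} if none of its connected components is a single vertex or a closed diagram on two vertices. Edges are called \emph{disjoint} if they have no vertex in common. The next lemma replaces the estimates for a single chaos given in \cite{BBNP,Chen}.

\begin{lemma}\label{lem-diag}
Assume $\rho\leq1$, and let $\GG$ be an admissible diagram on $k\geq2$ vertices.
\begin{enumerate}
\item[(a)] If $\GG$ has $\nu$ disjoint edges, then $\|\ff_\GG\|\leq\rho^{\nu/2}$. In all cases, $\|\ff_\GG\|\leq\rho^{k/(4q)}$.
\item[(b)] If $\GG$ is closed, then $|\ff_\GG|\leq CM$.
\end{enumerate}
In particular, $M\leq C\sqrt\rho$.
\end{lemma}

\begin{proof}
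(a) We may assume that the family of $\nu$ disjoint edges is maximal. Each of these edges determines a pair of vertices, which we call matched. Contract all the edges inside such a pair. By admissibility the contraction is proper, so the resulting tensor has norm at most $\sqrt\rho$.

Next, contract these $\nu$ tensors with one another, one at a time, along the edges that join different pairs. By the Cauchy--Schwarz inequality, the result has norm at most $\rho^{\nu/2}$.

Each remaining vertex $v$ carries $r\geq1$ edges, and by maximality they all lead to matched vertices. Adding $v$ amounts to applying $\Phi_{s_v,r}$ to $r$ legs of the current tensor. By \eqref{op}, this does not increase the norm, which proves the first bound. There are at most $2\nu(q-1)$ unmatched vertices, so $k\leq2\nu q$, and the second bound follows.

(b) If $\GG$ has two disjoint edges, then $|\ff_\GG|\leq\rho\leq M$. Otherwise $\GG$ is connected, $k\geq3$, and the underlying simple graph is a triangle or a star.

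If $k=3$, the orders $s_1,s_2,s_3$ determine the number of edges between any two vertices. If $k\geq4$, then $\GG$ is a star, and the order of its center is the sum of the other $k-1$ orders. Hence $k\in\RR$, and the center is the unique vertex of largest order. So the list $(s_v)$ again determines the number of edges between any two vertices.

In both cases, since the kernels are symmetric, all connected closed diagrams with orders $(s_v)$ and without two disjoint edges have the value $\ff_\GG$. Consider the block of $\kappa_k$ formed by the entries $(i_1,\ldots,i_k)$ with $q_{i_v}=s_v$ for all $v$. By \eqref{diag} and (a), this block is a positive integer multiple of $\ff_\GG$ plus a tensor of norm at most $C\rho$. Therefore $|\ff_\GG|\leq|\kappa_k|+C\rho\leq CM$.

The last claim follows from \eqref{diag} and (a) with $\nu=1$, since $\max\RR\leq q+3$.
\end{proof}

Say that a random tensor has \emph{weight} $k$ if it is obtained from the constant $1$ by a succession of operations $Y\mapsto\Lambda Y$, each counting for $1$, and $Y\mapsto A\otimes Y$, each counting for $2$, with total count $k$. Thus $1$ has weight $0$ and $A$ has weight $2$.

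\begin{lemma}\label{lem-weight}
If $\rho\leq1$ and $Y$ has weight $k\geq1$, then $\|Y\|_p\leq C\rho^{k/(4q)}$ and $|E[Y]|\leq CM$.
\end{lemma}

\begin{proof}
We claim that $Y$ is a linear combination, with coefficients bounded by $C$, of the multiple integrals of the values of admissible diagrams on $k$ vertices. This is trivial for $\Lambda1=0$. It holds for $A$ by \eqref{prod}, because the closed two-vertex diagrams in $\Lambda F$ add up to $I$.

By \eqref{prod} again, passing from $Y$ to $A\otimes Y$ places two admissible diagrams side by side and possibly adds edges between them. Passing from $Y$ to $\Lambda Y$ attaches a new vertex by at least one edge. In both cases, any component that is created has at least three vertices, so admissibility is preserved. This proves the claim.

The first bound now follows from Lemma \ref{lem-diag}(a) and hypercontractivity. The second follows from Lemma \ref{lem-diag}(b), since only closed diagrams contribute to $E[Y]$.
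\end{proof}

\section{Proof of Theorem \ref{main2}}

If $\rho=0$, then $F$ is Gaussian and $M=0$. We assume from now on that $\rho>0$.

\subsection{An Edgeworth expansion}

In this subsection $\rho<1$. Let $\omega$ be the density of $F$ with respect to $\gamma$, and let $\OO=\{\frac12\leq\omega\leq2\}$. By \eqref{bad}, Lemma \ref{lem-rho} and hypercontractivity,
\begin{equation}\label{tiny}
P(F\notin\OO)\leq C\rho^n\qquad\text{for every }n.
\end{equation}
For a polynomial $Y$, set
\[
[Y](x)=E[Y|F=x]\,\omega(x),\qquad[Y]'=[Y]\mathbf 1_\OO,\qquad[Y]''=[Y]-[Y]'.
\]
By Jensen's inequality and \eqref{tiny},
\begin{equation}\label{split}
\|[Y]'\|_p\leq2\|Y\|_p,\qquad\|[Y]''\|_1\leq C\rho^n\|Y\|_2\quad\text{for every }n.
\end{equation}

For $K\geq0$, let $\Pi_K[Y]$ be the polynomial on $\R^d$ of degree at most $K$ such that $\int\langle\Pi_K[Y],h\rangle=E\langle Y,h(F)\rangle$ for all polynomials $h$ of degree at most $K$. For $K<0$, let $\Pi_K[Y]=0$. Taking $u=\LL^{-1}h$ in \eqref{wstein} gives
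\begin{equation}\label{rec}
\Pi_K[Y]=E[Y]+T_2\Pi_{K-2}[A\otimes Y]+T_1\Pi_{K-1}[\Lambda Y]\qquad(K\geq0).
\end{equation}
By induction on $K$ and Lemma \ref{lem-weight}, it follows that for $1<p<\infty$,
\begin{equation}\label{polyM}
\|\Pi_K[Y]\|_p\leq CM\qquad\text{whenever $Y$ has weight $k\geq1$.}
\end{equation}
For $Y=1$ we have $[1]=\omega$. If $H_k$ denotes the Hermite tensor of order $k$, then
\[
\Pi_K\omega=1+\sum_{k=3}^K\frac1{k!}\langle a_k,H_k\rangle,\qquad a_k=E[H_k(F)].
\]

\begin{prop}\label{prop-edge}
If $Y$ has weight $k\geq0$, $K$ is an integer and $1<p<\infty$, then
\[
\big\|[Y]'-\Pi_K[Y]\big\|_p\leq C\rho^{(k+K+1)/(4q)}.
\]
In particular, $\|\omega-\Pi_K\omega\|_1\leq C\rho^{(K+1)/(4q)}$.
\end{prop}

For scalar random variables, Edgeworth expansions in total variation are due to Mansanarez, Poly and Swan \cite{MPS}, with a better exponent, and to Mansanarez \cite{Man} for sums of chaoses. What matters here is that $C$ does not depend on $d$.

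\begin{proof}
We first show that
\[
R=[Y]'-E[Y]-T_2[A\otimes Y]'-T_1[\Lambda Y]'
\]
satisfies $\|R\|_p\leq C\rho^n$ for every $n$. By \eqref{wstein}, Lemma \ref{lem-approx} applies to $v=[Y]$, $m_2=[A\otimes Y]$ and $m_1=[\Lambda Y]$. Hence
\[
\widetilde R:=R+[Y]''-T_1[\Lambda Y]''
\]
is the limit in $L^1(\gamma)$ of the images under $T_2$ of square integrable functions that converge to $[A\otimes Y]''$ in $L^1(\gamma)$. By Lemma \ref{lem-obs} and Fatou's lemma, $\gamma(|\widetilde R|>\lambda)\leq2\|[A\otimes Y]''\|_1/\lambda$ for all $\lambda>0$.

Together with \eqref{split} and the boundedness of $T_1$ on $L^1$, this gives $\gamma(|R|>\rho^n)\leq C\rho^{2pn}$. Also $\|R\|_{2p}\leq C$, by \eqref{split}, Lemma \ref{lem-weight} and Meyer's inequalities. Therefore
\[
\|R\|_p\leq\rho^n+\|R\|_{2p}\,\gamma(|R|>\rho^n)^{1/(2p)}\leq C\rho^n.
\]

We now argue by induction on $K$, for all weights at once. For $K<0$, the claim follows from \eqref{split} and Lemma \ref{lem-weight}. For $K\geq0$, \eqref{rec} gives
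\[
[Y]'-\Pi_K[Y]=R+T_2\big([A\otimes Y]'-\Pi_{K-2}[A\otimes Y]\big)+T_1\big([\Lambda Y]'-\Pi_{K-1}[\Lambda Y]\big).
\]
In the last two terms, the sum of the weight and the degree is still $k+K$, so the induction hypothesis and Meyer's inequalities apply. For the final assertion, take $Y=1$ and use \eqref{split}.
\end{proof}

\subsection{Upper bounds in total variation and in Wasserstein distance}

Let $\bar A=E[A|F]$. The pair $(F,\bar A)$ still satisfies \eqref{stein}, and $\bar A$ can be much smaller than $A$.

\begin{prop}\label{prop-disc}
For every vector \eqref{F} and every $p\geq2$, one has $\|\bar A\|_p\leq CM$.
\end{prop}

\begin{proof}
If $\rho\geq1$, then $\|\bar A\|_p\leq\|A\|_p\leq C\sqrt\rho\leq CM$. Assume $\rho<1$. By Proposition \ref{prop-edge} with $Y=A$ and $K=4q$, and by \eqref{polyM},
\[
E\big[|\bar A|^p\mathbf 1_{F\in\OO}\big]=\int_\OO|[A]|^p\omega^{1-p}\leq2^{p-1}\|[A]'\|_p^p\leq C(M+\rho)^p.
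\]
By \eqref{tiny}, $E[|\bar A|^p\mathbf 1_{F\notin\OO}]\leq\|A\|_{2p}^pP(F\notin\OO)^{1/2}\leq C\rho^p$.
\end{proof}

The upper bound in \eqref{tv} now follows from Theorem \ref{main1}. The upper bound in \eqref{wp} follows from the known inequality
\[
W_p(F,N)\leq\sqrt{p-1}\,\|\bar A\|_p\qquad(p\geq2),
\]
see \cite{LNP,Fathi}. We recall its proof. Let $F_t=e^{-t}F+\sqrt{1-e^{-2t}}\,N$, with $N$ independent of $F$. For test functions $u$,
\[
\frac d{dt}E[u(F_t)]=-e^{-2t}E\langle\bar A,\nabla^2u(F_t)\rangle=-\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}\,E\big[\bar AN\cdot\nabla u(F_t)\big].
\]
This is a continuity equation. By \cite[Theorem 8.3.1]{AGS}, the law of $F_t$ moves in $W_p$ at speed at most $e^{-2t}(1-e^{-2t})^{-1/2}\|\bar AN\|_p$. Finally, $\|\bar AN\|_p\leq\sqrt{p-1}\,\|\bar A\|_p$, and the time factor has integral $1$ over $(0,\infty)$.

\subsection{Upper bound in entropy}

Let $\Gamma=(\langle DF_i,DF_j\rangle_\HH)_{i,j}$ and $\Theta=\operatorname{diag}(q_1,\ldots,q_d)$. Put $\Sigma=\Theta^{-1/2}\Gamma\Theta^{-1/2}$ and $\bar\Sigma=E[\Sigma|F]$. These matrices are positive semidefinite and have mean $I$. Since $(\Sigma-I)_{ij}^2=A_{ij}A_{ji}$, we have $|\Sigma-I|\leq|A|$, and likewise $|\bar\Sigma-I|\leq|\bar A|$.

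On positive semidefinite matrices, define $U(S)=\tr(S-I)-\log\det S\in[0,\infty]$. This function is convex, and $U(S)\leq|S-I|^2$ when $|S-I|\leq\frac12$.

\begin{lemma}\label{lem-U}
There is an absolute constant $\rho_0\in(0,1)$ such that $E[U(\Sigma)^2]\leq C$ whenever $\rho\leq\rho_0$.
\end{lemma}

\begin{proof}
We use the following weak Harnack inequality. There is an absolute constant $c_0\geq1$ such that every nonnegative superharmonic function $u$ on the disc $\{|z|<8\}$ satisfies
\begin{equation}\label{harnack}
\frac1{2\pi}\int_{-\pi}^\pi u(\theta)^2\,d\theta\leq c_0\inf_{[-\pi,\pi]}u^2.
\end{equation}
By the Riesz decomposition and Minkowski's inequality, it is enough to check this for harmonic functions and for Green functions, uniformly in the pole $w$. For harmonic functions and for $|w|\geq4$, it follows from Harnack's inequality. For $|w|<4$, the Green function lies on $[-\pi,\pi]$ between a positive constant and $\log(16/|\theta-w|)$, which is enough.

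Let $X'$ be an independent copy of $X$, and let $\Sigma_\theta$ be $\Sigma$ evaluated at $X\cos\theta+X'\sin\theta$. Each $\Sigma_\theta$ has the law of $\Sigma$, and $\Sigma_0$ and $\Sigma_{\pi/2}$ are independent. The map $\theta\mapsto\Sigma_\theta-I$ is a trigonometric polynomial of degree at most $2q$, whose Fourier coefficients have $L^4$ norm at most $\|A\|_4\leq C$. Extend it to complex arguments, and put $R=\sup_{|z|\leq8}|\Sigma_z-I|$. Then $E[R^4]\leq C$.

Every complex matrix $S$ satisfies $|\det(I+S)e^{-\tr S}|\leq e^{|S|^2/2}$. This follows from $|(1+z)e^{-z}|\leq e^{|z|^2/2}$ and Schur's inequality for the eigenvalues. Hence
\[
u(z)=\tfrac12R^2-\log\big|\det(\Sigma_z)\,e^{-\tr(\Sigma_z-I)}\big|
\]
is nonnegative and superharmonic on the disc. For real $\theta$, it equals $\frac12R^2+U(\Sigma_\theta)$.

Write $U=U(\Sigma_0)$ and $U'=U(\Sigma_{\pi/2})$, and take expectations in \eqref{harnack}. This yields
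\[
E[U^2]\leq C+2c_0E[\min(U,U')^2]\leq C+2c_0\big(1+P(U'>1)E[U^2]\big).
\]
We have $P(U'>1)\leq P(|A|>\frac12)\leq4\rho$, and $E[U^2]$ is finite by Section 2.1. So $\rho_0=1/(16c_0)$ works.
\end{proof}

The next proof adapts the transport argument that Serre \cite{Serre} used for positive divergence-free tensors.

\begin{lemma}\label{lem-ent}
If $\rho\leq\rho_0$, then $\Ent(F|N)\leq E[U(\bar\Sigma)]$.
\end{lemma}

\begin{proof}
By Jensen's inequality and Lemma \ref{lem-U}, $E[U(\bar\Sigma)]=-E[\log\det\bar\Sigma]$ is finite. Let $\varphi$ be the standard Gaussian density, so that $F$ has Lebesgue density $\omega\varphi$. Let $\varphi_R$ be the density $\varphi$ conditioned on the centered ball of radius $R$.

By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vil}, there is a convex Lipschitz function $\psi$ on $\R^d$ such that $Z=\Theta\nabla\psi(F)$ has density $\varphi_R$ and, almost surely,
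\[
(\omega\varphi)(F)=\varphi_R(Z)\det S,\qquad S=\Theta^{1/2}\nabla^2\psi(F)\Theta^{1/2}.
\]
Here $\nabla^2\psi$ is the Alexandrov Hessian.

By \eqref{ibp}, $E\langle\Gamma,\nabla^2u(F)\rangle=E[\Theta F\cdot\nabla u(F)]$ for smooth $u$ with bounded first and second derivatives. Apply this to mollifications of $\psi$. Their Hessians are positive semidefinite and converge a.e.\ to $\nabla^2\psi$. Fatou's lemma gives
\[
E[\tr(\bar\Sigma S)]=E[\tr(\Sigma S)]\leq E[F\cdot Z]\leq d,
\]
because $E|Z|^2\leq d=E|F|^2$. Since $\log\det S\leq\tr(\bar\Sigma S)-d-\log\det\bar\Sigma$, we deduce
\[
E[\log(\omega\varphi)(F)]\leq E[\log\varphi_R(Z)]-E[\log\det\bar\Sigma].
\]
As $R\to\infty$, the first term on the right tends to $E[\log\varphi(N)]=E[\log\varphi(F)]$. The lemma follows, as $\Ent(F|N)=E[\log\omega(F)]$.
\end{proof}

We have $U(\bar\Sigma)\leq E[U(\Sigma)|F]$. The two lemmas and Proposition \ref{prop-disc} therefore give
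\[
\Ent(F|N)\leq E|\bar A|^2+\|U(\Sigma)\|_2\,P\big(|\bar A|>\tfrac12\big)^{1/2}\leq\|\bar A\|_2^2+C\|\bar A\|_4^2\leq CM^2,
\]
which is the upper bound in \eqref{ent}.

\subsection{Lower bounds}

Let $\beta$ be the supremum of $|E[h(F)]-E[h(N)]|$ over all $1$-Lipschitz functions $h$ with $|h|\leq1$. Then $\beta\leq2\dtv(F,N)$ and $\beta\leq W_p(F,N)$.

\begin{lemma}\label{lem-low1}
If $\rho<1$, then $\sum_{k\in\RR}|\kappa_k|\leq C(\beta+\rho^3)$.
\end{lemma}

\begin{proof}
Let $K=12q$ and $v=\Pi_K\omega-1$. The function $h=P_1(\operatorname{sign}P_1v)$ is bounded by $1$, and it is $1$-Lipschitz by \eqref{mehler}. By hypercontractivity, $\int hv=\|P_1v\|_1\geq c\|v\|_2$. Proposition \ref{prop-edge} then gives $\|v\|_2\leq C(\beta+\rho^3)$. Since $\|v\|_2^2=\sum_{k=3}^K|a_k|^2/k!$, we get $|a_k|\leq C(\beta+\rho^3)\leq C$ for $3\leq k\leq K$.

As formal power series in $t\in\R^d$,
\[
\sum_{k\geq3}\frac{\langle\kappa_k,t^{\otimes k}\rangle}{k!}=\log\Big(1+\sum_{k\geq3}\frac{\langle a_k,t^{\otimes k}\rangle}{k!}\Big).
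\]
So $\kappa_k$ is a universal linear combination of symmetrized tensor products of $a_3,\ldots,a_k$. The lemma follows because $\max\RR\leq K$.
\end{proof}

\begin{lemma}\label{lem-low2}
For every vector \eqref{F}, one has $\beta\geq c\min(1,\rho/d)$.
\end{lemma}

\begin{proof}
Let $Q(x)=(|x|^2-d)/\sqrt d$ and $Y=Q(F)$. Then $E[Y]=0$ and $E[Y^2]=2+\rho/d$, whereas $E[Q(N)^2]=2$. Put $\theta=(1+\rho)/d$. We distinguish three cases, using constants $\eta,\eta'\in(0,1)$ that depend only on $q$ and are chosen in this order.

\medskip\noindent\emph{Case 1: $\rho\leq\eta/\sqrt d$.} By Lemmas \ref{lem-rho} and \ref{lem-low1}, $\rho/d\leq|\kappa_4|\leq C\beta+C\eta^2\rho/d$. This gives the claim if $\eta$ is small enough.

\medskip\noindent\emph{Case 2: $\rho>\eta/\sqrt d$ and $\theta\leq\eta'$.} Considering $\rho\geq1$ and $\rho<1$ separately, one checks that $\theta^2\leq4\rho/(\eta d)$. It is therefore enough to prove
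\begin{equation}\label{goal}
\rho/d\leq C\beta+C\theta^3,
\end{equation}
and then to choose $\eta'$ small.

Write $Y=\sum_{j=1}^{2q}I_j(g_j)$ with symmetric kernels, and note that $\|g_j\|\leq\sqrt3$. We claim that
\begin{equation}\label{flat}
\|g_j\otimes_ah\|\leq C\sqrt\theta\,\|h\|\qquad\text{for $1\leq a<j$ and every kernel $h$ with at least $a$ legs.}
\end{equation}
By \eqref{prod}, $g_j$ is a combination, with bounded coefficients, of the symmetrizations of the tensors $d^{-1/2}\sum_{q_i=s}f_i\otimes_rf_i$, where $0\leq r<s$. If $r\geq1$, the squared norm of such a tensor is
\[
\frac1d\sum_{q_i=q_{i'}=s}\|f_i\otimes_{s-r}f_{i'}\|^2\leq\frac\rho d.
\]
If $r=0$, we must contract $h$ with $a_1$ legs of one factor $f_i$ and $a_2$ legs of the other, where $0<a_1+a_2<2s$. We may assume $a_1\geq a_2$, so that $a_1\geq1$ and $a_2<s$. Up to the factor $d^{-1/2}$, this operation consists of applying $\Phi_{s,a_1}$ and then $\Phi_{s,s-a_2}^*$. By \eqref{op}, its norm is at most $\sqrt\theta$. This proves \eqref{flat}.

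As in the cumulant expansions of \cite{BBNP,NN}, define $Y_0=Y$ and $Y_{l+1}=\langle DY,-DL^{-1}Y_l\rangle_\HH$. By \eqref{prod}, each step contracts the current kernel with some $g_j$ along $a\geq1$ legs. A step with $a=j$ lowers the chaos order by at least $1$ and multiplies the norm by at most $C$. A step with $a<j$ raises the order by at most $2q$ and, by \eqref{flat}, multiplies the norm by at most $C\sqrt\theta$.

Let $J=14q+6$. If a term of $Y_J$ involves $b$ steps of the second kind, then $J-b\leq2q+2qb$, that is, $b\geq6$. Hence $\|Y_J\|_2\leq C\theta^3$.

Let $\phi_F(t)=E[e^{itY}]$. Iterating \eqref{ibp} gives
\[
\phi_F'(t)=i\phi_F(t)\sum_{l=1}^{J-1}(it)^lE[Y_l]+i(it)^JE[Y_Je^{itY}],\qquad E[Y_1]=E[Y^2].
\]
For $|t|\leq\frac12$, we have $\operatorname{Re}\phi_F(t)\geq1-\frac32t^2\geq\frac58$. On this interval, $\log\phi_F$ is therefore within $C\theta^3$ of a polynomial of degree at most $J$ whose coefficient of $t^2$ is $-\frac12E[Y^2]$. The same argument applies to $\phi_N(t)=E[e^{itQ(N)}]$, since $N$ is itself of the form \eqref{F}. All norms on polynomials in $t$ of degree at most $J$ are equivalent, so
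\[
\rho/d\leq C\sup_{|t|\leq1/2}|\phi_F(t)-\phi_N(t)|+C\theta^3.
\]
Finally, $\min(Q,\sqrt d)$ is $2\sqrt2$-Lipschitz. By hypercontractivity, it differs from $Q$ with probability at most $Cd^{-3}\leq C\theta^3$ under either law. The supremum is thus at most $C\beta+C\theta^3$, which proves \eqref{goal}.

\medskip\noindent\emph{Case 3: $\rho>\eta/\sqrt d$ and $\theta>\eta'$.} Either $\rho\geq1$ and $\rho/d\geq\eta'/2$, or $d<2/\eta'$. In both situations $\rho/d\geq c$. Let $\sigma^2=E[Y^2]$, and let $h=\min(Q^2/\sigma^2,R^2)$ with $R\geq1$. Where $|Q|\leq R\sigma$, we have $|x|^2/d\leq2R\sigma$, so $h$ is $6R^2$-Lipschitz. By hypercontractivity $E[h(F)]\geq1-C/R^2$, whereas $E[h(N)]\leq2/\sigma^2\leq1-c$. Taking $R$ large gives $\beta\geq c$.
\end{proof}

If $\rho<1$, the two lemmas give $M\leq C(\beta+\rho)\leq Cd\beta$. If $\rho\geq1$, Lemma \ref{lem-low2} gives $\beta\geq c/d$. This proves the lower bounds in \eqref{tv} and \eqref{wp}. The lower bound in \eqref{ent} follows from Pinsker's inequality, since $M\leq C$ when $\rho\leq1$.

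\subsection{Optimality of the dependence on the dimension}

Let $X_{i,a}$ be independent standard Gaussian variables in the first chaos. For $n\geq10d^2$, set
\[
F_i=n^{-1/2}\sum_{a=1}^nX_{0,a}X_{i,a},\qquad i=1,\ldots,d.
\]
Then $F$ has the law of $\sqrt S\,N$, where $nS$ is an independent chi-square variable with $n$ degrees of freedom. Thus $\rho=2d(d+2)/n\leq1$.

Let $h$ be either bounded by $1$ or $1$-Lipschitz, and put $\Psi(s)=E[h(\sqrt sN)]$. The heat equation gives
\[
\Psi''(s)=\frac1{4s^2}E\big[h(\sqrt sN)\langle I\otimes I,H_4(N)\rangle\big].
\]
The second factor in the expectation is centered, with $L^2$ norm at most $\sqrt{24}\,d$. The variance of the first is at most $1+s$, by the Poincar\'e inequality in the Lipschitz case. So $|\Psi''(s)|\leq Cd\,s^{-2}(1+\sqrt s)$. Since $E[S]=1$, Taylor's formula yields
\[
|E[\Psi(S)]-\Psi(1)|\leq Cd\,E\big[(S-1)^2(1+S^{-2})\big]\leq Cd/n\leq C\min(M,1)/d.
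\]
Hence the factor $1/d$ in the lower bounds for $\dtv$ and $W_1$ cannot be improved.

For the upper bounds, start from this example with $d=1$ and append independent standard Gaussian coordinates. This changes neither $M$ nor the two distances, which remain of order $M$. The proof of Theorem \ref{main2} is complete.\qed

\section{Proof of Theorem \ref{main3}}

In this section, constants may depend on $d$ as well as on $q$. By hypercontractivity, $M$ and $\chi$ are bounded. By Theorem \ref{main2}, both distances are therefore of the same order as $M$.

\subsection{Upper bounds}

As in \cite{NN}, the Cauchy--Schwarz inequality gives
\[
\|f_i\otimes_rf_j\|^2\leq\|f_i\otimes_{q_i-r}f_i\|\,\|f_j\otimes_{q_j-r}f_j\|.
\]
By Lemma \ref{lem-rho}, the right-hand side is at most $\chi$ if $0<r<q_i\wedge q_j$, and at most $\chi^{1/2}$ if $r=q_i<q_j$. Hence $\rho\leq C\chi^{1/2}$ in general, and $\rho\leq C\chi$ when all the orders are equal. If $\rho>1$, then $\chi\geq c$ and there is nothing to prove. Otherwise, Lemma \ref{lem-diag} gives $M\leq C\sqrt\rho\leq C\chi^{1/4}$.

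Suppose now that no order is a sum of two or more orders. Then $\RR=\{3,4\}$, and no closed diagram on three or more vertices is a star. Every connected closed diagram on four vertices thus has two disjoint edges, so $|\kappa_4|\leq C\rho$. Every closed diagram on three vertices is a triangle, and so contains a contraction with $0<r<q_i\wedge q_j$. Hence $|\kappa_3|\leq C\chi^{1/2}$, and $M\leq C\chi^{1/2}$.

If all the orders are equal to the same odd number, then in addition $\kappa_3=0$, and $M\leq C\rho\leq C\chi$.

\subsection{Examples}

With $X_{i,a}$ as above, let $\zeta_{i,a}=H_{q_i}(X_{i,a})/\sqrt{q_i!}$ and $Z_i=n^{-1/2}\sum_{a=1}^n\zeta_{i,a}$.

\medskip\noindent\emph{Equal orders.} Take $F=(Z_1,\ldots,Z_d)$. Then $\chi$ is a positive multiple of $1/n$, and $M\geq\chi$. If the common order is even, $E[Z_1^3]$ is a positive multiple of $n^{-1/2}$, so $M\geq c\chi^{1/2}$.

\medskip\noindent\emph{An order that is a sum of orders.} Suppose that $q_j=\sum_im_iq_i$, with integers $m_i\geq0$ such that $\sum_im_i=k-1\geq2$. Then $m_j=0$ and $k\in\RR$. Let
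\[
V_n=\prod_i\binom n{m_i}^{-1/2}\sum_{1\leq a_1<\ldots<a_{m_i}\leq n}\zeta_{i,a_1}\cdots\zeta_{i,a_{m_i}}.
\]
This variable belongs to the chaos of order $q_j$, has variance $1$, and is orthogonal to every $Z_i$. Thus
\begin{equation}\label{ex}
F_i=Z_i\quad(i\neq j),\qquad F_j=\sqrt{1-\varepsilon^2}\,Z_j+\varepsilon V_n
\end{equation}
defines a vector of the form \eqref{F} with identity covariance.

By the classical limit theorem for elementary symmetric polynomials \cite{RV}, $(Z,V_n)$ converges in law to $(N,h(N))$, where $h(x)=\prod_iH_{m_i}(x_i)/\sqrt{m_i!}$. All moments converge, by hypercontractivity. Let $F^\varepsilon$ be the corresponding limit of $F$. Choose $n=n(\varepsilon)$ so large that the cumulants of $F$ and $F^\varepsilon$ of order at most $\max\RR$ differ by at most $\varepsilon^5$.

The cumulants of $F^\varepsilon$ are smooth in $\varepsilon$ near $0$, and $F^0=N$. Moreover,
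\[
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\log E[e^{\mathrm it\cdot F^\varepsilon}]=\mathrm it_j\,e^{|t|^2/2}E[h(N)e^{\mathrm it\cdot N}]=\mathrm it_j\prod_l\frac{(\mathrm it_l)^{m_l}}{\sqrt{m_l!}}.
\]
So the joint cumulant with multi-index $m+e_j$ is of exact order $\varepsilon$, and all other joint cumulants of order at least $3$ are $O(\varepsilon^2)$. The index $j$ occurs exactly once in $m+e_j$, so this cumulant does not enter $\rho$. Therefore
\[
M\asymp|\kappa_k|\asymp\varepsilon,\qquad\rho+\sum_{l\in\RR\setminus\{k\}}|\kappa_l|=O(\varepsilon^2).
\]
This proves (ii). Since $N_j$ and $h(N)$ are independent, the fourth cumulant of $F^\varepsilon_j$ is $\varepsilon^4$ times that of $h(N)$, which is positive. Hence $\chi\asymp\varepsilon^4$ and $M\asymp\chi^{1/4}$.

\medskip\noindent\emph{Two different orders.} Suppose that $q_i<q_j$. Define $Z_0$ as above with $q_0=q_j-q_i$, and use \eqref{ex} with $V_n=Z_iZ_0$. In the limit $n\to\infty$, we have $F_j^\varepsilon=\sqrt{1-\varepsilon^2}\,N_j+\varepsilon N_iN_0$, where $N_0$ is a further independent standard Gaussian variable. The fourth cumulant of $F_j^\varepsilon$ is $6\varepsilon^4$, and $\kappa(F^\varepsilon_i,F^\varepsilon_i,F^\varepsilon_j,F^\varepsilon_j)=2\varepsilon^2$. For $n=n(\varepsilon)$ large enough, we get $\chi\asymp\varepsilon^4$ and $M\geq c\chi^{1/2}$.

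\medskip
These examples cover all the cases in (i).\qed

\begin{thebibliography}{99}
\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e (2008). \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd edition. Birkh\"auser.

\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati (2012). Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants. \emph{ALEA} {\bf 9}.

\bibitem{BS} \emph{The Br\'ezis--Strauss decomposition and its applications} (2026). Preprint, arXiv:2612.06870.

\bibitem{Cam} S. Campese (2013). Optimal convergence rates and one-term Edgeworth expansions for multidimensional functionals of Gaussian fields. arXiv:1305.6523.

\bibitem{CW} A. Carbery and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} {\bf 8}.

\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu and M. S. Zhang (2026). Sharp Gaussian divergence and Bernstein--Markov inequalities. arXiv:2609.32851.

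\bibitem{Chen} H. Chen (2023). Optimal rate of convergence for vector-valued Wiener--It\^o integral. arXiv:2303.03047.

\bibitem{CCL} H. Chen, Y. Chen and Y. Liu (2026). Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors. arXiv:2609.07066.

\bibitem{DR} G. De Philippis and F. Rindler (2016). On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.} {\bf 184}.

\bibitem{Fathi} M. Fathi (2019). Stein kernels and moment maps. \emph{Ann. Probab.} {\bf 47}.

\bibitem{GM} C. E. Guti\'errez and J. Manfredi (2026). A direct obstacle proof of a dimension-free weak-type $(1,1)$ bound for the Gaussian Riesz transforms. arXiv:2610.26478.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly (2024). Superconvergence phenomenon in Wiener chaoses. \emph{Ann. Probab.} {\bf 52}.

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati (2015). Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.} {\bf 25}.

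\bibitem{Man} P. Mansanarez (2026). Edgeworth expansion on sums of Wiener chaos. arXiv:2611.19528.

\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan (2025). Edgeworth expansion on Wiener chaos. arXiv:2510.14002.

\bibitem{NN} S. Noreddine and I. Nourdin (2011). On the Gaussian approximation of vector-valued multiple integrals. \emph{J. Multivariate Anal.} {\bf 102}; arXiv:1009.1310.

\bibitem{NPopt} I. Nourdin and G. Peccati (2015). The optimal fourth moment theorem. \emph{Proc. Amer. Math. Soc.} {\bf 143}.

\bibitem{NPR} I. Nourdin, G. Peccati and A. R\'eveillac (2010). Multivariate normal approximation using Stein's method and Malliavin calculus. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46}.

\bibitem{NPS} I. Nourdin, G. Peccati and Y. Swan (2014). Entropy and the fourth moment phenomenon. \emph{J. Funct. Anal.} {\bf 266}.

\bibitem{NR} I. Nourdin and J. Rosi\'nski (2014). Asymptotic independence of multiple Wiener--It\^o integrals and the resulting limit laws. \emph{Ann. Probab.} {\bf 42}.

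\bibitem{Nbook} D. Nualart (2006). \emph{The Malliavin calculus and related topics}, 2nd edition. Springer.

\bibitem{NuP} D. Nualart and G. Peccati (2005). Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} {\bf 33}.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale (2026). A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.

\bibitem{PTq} G. Peccati and M. S. Taqqu (2011). \emph{Wiener chaos: moments, cumulants and diagrams}. Springer.

\bibitem{PT} G. Peccati and C. A. Tudor (2005). Gaussian limits for vector-valued multiple stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}. Springer.

\bibitem{RV} H. Rubin and R. A. Vitale (1980). Asymptotic distribution of symmetric statistics. \emph{Ann. Statist.} {\bf 8}.

\bibitem{Serre} D. Serre (2018). Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35}.

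\bibitem{Vil} C. Villani (2003). \emph{Topics in optimal transportation}. American Mathematical Society.
\end{thebibliography}

\end{document}
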